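# Coherence of continuous atom lasers in uniform and flared waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the coherence of a continuous atom laser changes as the beam travels along a one-dimensional waveguide. For a fast beam obeying the nonlinear Schrödinger equation, we express the first-order correlation function through the fluctuations at the entrance of the guide. The formula applies to any stationary source and has an explicit error bound, proved for the nonlinear equation. For a beam drawn from a quasi-condensate it yields closed-form results. In a uniform guide the coherence length settles at up to twice its entrance value. In a flared guide, along which the interaction strength decreases, it can exceed that value by any prescribed factor if the source is sufficiently deep in the quasi-condensate regime. No atoms are lost and no feedback is used. We also derive an upper bound on the gain and show that a conical flare attains it asymptotically.

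## 1. Introduction

An atom laser converts a trapped Bose gas into a directed matter wave, and its value for interferometry depends on the distance over which that wave keeps a definite phase. Beams have been extracted by radio-frequency [1] and Raman [2] transitions and launched into horizontal waveguides [3]. A condensate can now also be sustained continuously [4]. Such a source operates at finite temperature, and its fluctuations pass into the beam.

Most theoretical work has concentrated on the source. Graham [5] derived the thermal linewidth of a trapped condensate. Wiseman and Thomsen [6] showed that interaction broadening can be reduced by measurement and feedback, and Amelio *et al.* [7] analysed the linewidth of extended driven quasi-condensates. Our starting point is the model of Proukakis [8], in which a stochastic equation for a trapped quasi-condensate feeds a nonlinear Schrödinger equation for a guided beam. His simulations gave a beam coherence length that is roughly constant away from the trap and increases with outcoupling strength and momentum kick. He attributed its small value to the phase fluctuations of the source. Lee *et al.* [9] refined the simulations and found that a weakly outcoupled beam reproduces the temporal coherence of the source when it is fast, and is less coherent otherwise.

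Interactions within the beam have mainly been regarded as a further cause of decoherence, both for atoms [10] and for light [11]. A related problem is the evolution of correlations after a quench [12] or ramp [13] of the interaction strength in a gas at rest. The analytic results of these studies come from linearized theory. Rigorous justifications of long-wave approximations [14,15] concern smooth, square-integrable disturbances of a field without zeros. They do not cover a beam whose phase wanders indefinitely.

In this paper we show that interactions can instead make the beam much more coherent than its source. We obtain the correlation function along the guide with a proved error bound that allows for phase slips and non-Gaussian noise. We then show that, for a sufficiently cold source, a flared guide multiplies the coherence length by an arbitrary factor $G$. The length of guide required grows as $G^2$, up to logarithms. To our knowledge, neither this lossless gain nor its optimal scaling has been obtained before.

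Sec. 2 sets out the model. Sec. 3 derives the correlation function, first for an arbitrary source and then for a quasi-condensate. Sec. 4 treats the coherence length in uniform and flared guides, and Sec. 5 discusses the scope of the results.

## 2. Theoretical Model

### 2.1 Trapped Component

We set $\hbar=m=k_B=1$. As in Refs. [8,9], the trapped field obeys a Langevin equation of the form [16]

$$
i\partial_t\Phi_1=(1-i\gamma)\left[-\tfrac12\partial_z^2+V_1-\mu+g_{11}|\Phi_1|^2\right]\Phi_1+\eta , \tag{1}
$$

where $\eta$ is thermal noise at temperature $T$. Consider a long, weakly damped cloud with central density $n_1$ and sound speed $c_1=\sqrt\mu$.

In the quasi-condensate regime the long-wavelength fluctuations are thermal sound waves [17], so the phase is $\theta_R(z-c_1t)+\theta_L(z+c_1t)$. By equipartition, $\theta_R$ and $\theta_L$ are independent Brownian motions, and the equal-time correlation function is $e^{-|z|/l_\phi}$ with $l_\phi=2n_1/T$. At a fixed point the phase $\theta$ and the density therefore satisfy

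$$
\langle[\theta(t)-\theta(0)]^2\rangle=\frac{2c_1|t|}{l_\phi},\qquad \frac{\delta n_1}{n_1}=-\frac{\partial_t\theta}{\mu}. \tag{2}
$$

This holds for times shorter than the damping time and the time sound takes to cross the cloud. We adopt this standard description as our model of a quasi-condensate source. Results 1 and 4 below do not depend on it.

### 2.2 Outcoupled Component

Let the guide begin at $z=0$, beyond the trapped cloud. There the beam equation of Ref. [8] is

$$
i\partial_t\Phi_2=\left[-\tfrac12\partial_z^2+V_2(z)+g_{22}(z)|\Phi_2|^2\right]\Phi_2 . \tag{3}
$$

We call the guide *flared* if $g_{22}(z)$ decreases, as happens when the transverse confinement is relaxed. We choose $V_2$, which includes the transverse zero-point energy, so that $V_2+g_{22}n_2$ is constant. The beam then has constant mean density $n_2$ and speed $v$.

Write $\Phi_2=\sqrt{n_2}\,\psi\,e^{ivz-i\omega t}$ with $\omega=v^2/2+V_2+g_{22}n_2$. Introduce the comoving coordinate $x=z-vt$ and the time of flight $s=z/v$. Then $\partial_t+v\partial_z=\partial_s$ and $\partial_z=\partial_x+v^{-1}\partial_s$. For a fast beam we drop the term $v^{-1}\partial_s$, as is usual in fibre optics [11], and obtain

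$$
i\partial_s\psi=-\tfrac12\partial_x^2\psi+c(s)^2\left(|\psi|^2-1\right)\psi,\qquad c^2=g_{22}n_2 . \tag{4}
$$

The omitted terms would change the sound velocities $\pm c$ by a relative amount of order $c/v$. All statements below concern Eq. (4), with $c(s)$ smooth, positive and non-increasing. We write $c_0=c(0)$.

In steady operation the entrance field $\psi(x,0)$ is statistically homogeneous in $x$, up to a constant phase. We take it to be smooth, with $\langle|\psi|^2\rangle=1$. We impose $\psi(x+P,s)=e^{i\vartheta}\psi(x,s)$, where the twist $\vartheta$ may be random and $P$ exceeds all other lengths. Equation (4) then has a unique smooth solution, which stays homogeneous and normalized. None of our estimates depends on $P$.

For the source of Sec. 2.1 we take a weak coupler that samples $\Phi_1$ at one point and has a finite bandwidth $v/b$. We neglect scattering of the fast beam by the trapped gas, as supported by Ref. [9]. By Eq. (2), the entrance field is

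$$
\psi(x,0)=\mathcal N\,(f-i\lambda f')*e^{i\theta},\qquad \langle[\theta(x)-\theta(x')]^2\rangle=\frac{2|x-x'|}{l_0}, \tag{5}
$$

where $\theta'$ is Gaussian white noise of period $P$, and $\mathcal N$ normalizes the field. The response function is $f(y)=b^{-1}f_0(y/b)$, with $f_0\ge0$ a fixed smooth function of unit integral supported in $[-1,0]$. The term containing $\lambda=v/2\mu$ represents the density fluctuations of the source. The relevant parameters are

$$
l_0=\frac{v}{c_1}\,l_\phi,\qquad r=2\lambda c_0=\frac{c_0v}{\mu},\qquad \Lambda=c_0l_0=r\,c_1l_\phi . \tag{6}
$$

Thus $r$ measures the injected density noise relative to the phase noise. At fixed $r$, the parameter $\Lambda$ is large when $l_\phi$ far exceeds the healing length $1/c_1$ of the source.

### 2.3 Definition of Coherence Length

We define

$$
g^{(1)}(X,s)=\langle\psi^*(0,s)\,\psi(X,s)\rangle . \tag{7}
$$

This is the correlation at position $z=vs$ for a time delay $X/v$. In the fast-beam limit it is also the equal-time correlation over a distance $X$. Following Ref. [8], the coherence length $l_{\rm coh}(s)$ is the smallest $X>0$ at which $|g^{(1)}|=1/e$.

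We will use the density deviation, the current and the energy density,

$$
\rho=|\psi|^2-1,\qquad j={\rm Im}(\psi^*\partial_x\psi),\qquad \mathcal E=\tfrac12|\partial_x\psi|^2+\tfrac12c^2\rho^2 .
$$

Let $E=\langle\mathcal E\rangle$ at $s=0$, assumed finite. Equation (4) gives $\frac{d}{ds}\int_0^P\mathcal E\,dx=c\dot c\int_0^P\rho^2dx\le0$. Hence, for all $s$,

$$
\langle\mathcal E\rangle\le E,\qquad \langle|\partial_x\psi|^2\rangle\le2E,\qquad \langle\rho^2\rangle\le 2E/c^2 . \tag{8}
$$

Below, $\mathbf 1_X$ is the indicator function of $[0,X]$, and $\|\cdot\|$ is the $L^2$ norm in $x$.

## 3. Coherence Function of the Interacting Beam

### 3.1 Without Nonlinear Corrections

Equation (4) implies the exact conservation laws

$$
\partial_s\rho+\partial_xj=0,\qquad \partial_sj+c^2\partial_x\rho=-\partial_xQ,\qquad Q=|\partial_x\psi|^2+\tfrac12c^2\rho^2-\tfrac14\partial_x^2\rho . \tag{9}
$$

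They remain valid where $\psi$ vanishes. In terms of $u_\pm=j\pm c\rho$ they become

$$
\partial_su_\pm\pm c\,\partial_xu_\pm=-\alpha\,(u_\pm-u_\mp)-\partial_xQ,\qquad \alpha=-\frac{\dot c}{2c}\ge0 . \tag{10}
$$

Without $Q$, Eq. (10) is the master equation of a walker that moves at speed $c(s)$ and reverses direction at rate $\alpha(s)$. This representation of damped waves is due to Kac and Kaplan [18].

Let $2p_\pm$ be the probability distribution of the displacement at time $s$ of a walker that starts in the direction $\pm$. Each $p_\pm$ is non-negative, has total weight $1/2$, and is supported in $[-\tau,\tau]$, where

$$
\tau(s)=\int_0^sc(s')\,ds'
$$

is the distance travelled by sound relative to the beam. The probability of no reversal is $q=\exp(-\int_0^s\alpha\,ds')=\sqrt{c/c_0}$.

Since $j=(u_++u_-)/2$, the current obtained by omitting $Q$, and its integral, are

$$
j_{\rm lin}=p_+*u_+(\cdot,0)+p_-*u_-(\cdot,0),\qquad \Theta(X,s)=\int_0^Xj_{\rm lin}(x,s)\,dx . \tag{11}
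$$

The random variable $\Theta$ depends only on the entrance field and the shape of the guide. A flare makes the walker reverse, and thereby averages the entrance noise over a long stretch of beam.

### 3.2 With Nonlinear Corrections

We now show that $\Theta$ determines the coherence of the nonlinear solution.

**Result 1.** *For every entrance field with finite $E$, and all $X,s\ge0$,*

$$
\left|g^{(1)}(X,s)-\langle e^{i\Theta}\rangle\right|\le\mathcal R\equiv4sE+5\sqrt{sE}+\frac{3XE}{2c}+\frac{\sqrt{2E}}{c}+\frac{2E}{c^2}, \tag{12}
$$

*where $c=c(s)$.*

*Proof.* Put $I=\int_0^Xj(x,s)\,dx$. We compare $g^{(1)}$ with $\langle e^{iI}\rangle$, and then $I$ with $\Theta$.

*Step 1.* Write $\psi=Ae^{i\varphi}$ with $A\ge0$, and define

$$
\chi=H(A)e^{i\varphi},\qquad H(A)=\begin{cases}(3A-A^3)/2,&A\le1,\\ 1,&A\ge1.\end{cases}
$$

The function $\chi$ is continuously differentiable even at zeros of $\psi$, since $\chi=\psi(1-\rho/2)$ for $A\le1$. It obeys

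$$
|\chi|\le1,\qquad |\psi-\chi|\le\tfrac12|\rho|,\qquad 1-|\chi|^2\le\rho^2 . \tag{13}
$$

The last inequality follows from $1-|\chi|^2=(3\rho^2-\rho^3)/4$ for $-1\le\rho\le0$.

Using $j=A^2\partial_x\varphi$, we find

$$
\partial_x\chi-ij\chi=e^{i\varphi}\left[H'\,\partial_xA-i\rho\,\frac HA\,A\,\partial_x\varphi\right].
$$

Here $|H'|\le\frac32|\rho|$ and $H/A\le\frac32$. Therefore

$$
|\partial_x\chi-ij\chi|\le\tfrac32|\rho|\,|\partial_x\psi|\le\frac{3\mathcal E}{2c},
$$

and the same bound holds directly at zeros of $\psi$. Integration gives $|\chi(X)-e^{iI}\chi(0)|\le\frac{3}{2c}\int_0^X\mathcal E\,dx$. Multiplying by $\chi^*(0)$ and using Eqs. (8) and (13),

$$
\left|\langle\chi^*(0)\chi(X)\rangle-\langle e^{iI}\rangle\right|\le\frac{3XE}{2c}+\frac{2E}{c^2}. \tag{14}
$$

Next,

$$
\psi^*(0)\psi(X)-\chi^*(0)\chi(X)=[\psi(0)-\chi(0)]^*\psi(X)+\chi^*(0)[\psi(X)-\chi(X)].
$$

By Eq. (13) and the Cauchy–Schwarz inequality, each term has mean modulus at most $\frac12\langle\rho^2\rangle^{1/2}$. Replacing $\chi$ by $\psi$ in Eq. (14) therefore costs at most $\sqrt{2E}/c$.

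*Step 2.* The forcing in Eq. (10) is the same for both signs. Duhamel's formula gives

$$
j-j_{\rm lin}=-\int_0^s w_{s'}*\partial_xQ(\cdot,s')\,ds', \tag{15}
$$

where $w_{s'}$ is the displacement distribution between $s'$ and $s$ for a walker with a random initial direction. Because $w_{s'}$ is a probability measure, convolution with it cannot increase the mean modulus of a homogeneous random field.

Let $\phi_h$ be the uniform probability density on $[-h,h]$. The first two terms of $Q$ are non-negative, with total mean at most $2E$. For the third term,

$$
\phi_h*\partial_x^2\rho=\frac{\partial_x\rho(x+h)-\partial_x\rho(x-h)}{2h},\qquad \langle|\partial_x\rho|\rangle\le2\langle|\psi||\partial_x\psi|\rangle\le2\sqrt{2E}.
$$

Hence $\langle|\phi_h*Q|\rangle\le2E+\sqrt{2E}/2h$. Now smooth Eq. (15) with $\phi_h$ and integrate over $[0,X]$. Only the two end points contribute, so

$$
\left\langle\left|\int_0^X\phi_h*(j-j_{\rm lin})\,dx\right|\right\rangle\le s\left(4E+\frac{\sqrt{2E}}{h}\right). \tag{16}
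$$

To remove the smoothing, note that $\int|\mathbf 1_X-\phi_h*\mathbf 1_X|\,dx\le h$. Moreover, $\langle|j|\rangle\le\sqrt{2E}$ and

$$
\langle|j_{\rm lin}|\rangle\le\big\langle|j|+c_0|\rho|\big\rangle_{s=0}\le2\sqrt E .
$$

The removal thus costs at most $(2+\sqrt2)h\sqrt E$. Choosing $h=\sqrt s$ gives

$$
\langle|I-\Theta|\rangle\le4sE+(2+2\sqrt2)\sqrt{sE}.
$$

Since $|e^{iI}-e^{i\Theta}|\le|I-\Theta|$, this and Step 1 prove Eq. (12). ∎

The proof uses no information about the source other than $E$. It applies to any outcoupling strength for which the emerging beam has small $E$.

### 3.3 Beam from a Quasi-Condensate

For the entrance field (5), put $\kappa=c_0^2b^3/l_0$. We consider the limit

$$
\Lambda\to\infty,\qquad c_0b\to\infty,\qquad \kappa\to0, \tag{17}
$$

keeping fixed $r$ and the profile $c/c_0$ as a function of $c_0s/l_0$. One admissible choice is $c_0b=\Lambda^{1/4}$.

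**Result 2.** *In the limit (17), uniformly for bounded $X/l_0$ and $c_0s/l_0$,*

$$
|g^{(1)}(X,s)|-e^{-F(X)/l_0}\to0, \tag{18}
$$

*where*

$$
F(X)=\|W*\mathbf 1_X\|^2=\iint W(dy)\,W(dy')\,(X-|y-y'|)_+,\qquad W=(1+r)p_++(1-r)p_- . \tag{19}
$$

*Proof.* Let $\epsilon^2=b/l_0$, and let $C$ denote constants depending only on $f_0$ and $r$. The following estimates require only $c_0b\ge1$ and small $\epsilon$.

The kernel $K=f-i\lambda f'$ has unit integral. Since $\lambda/b=r/2c_0b$, it satisfies $\int|K|\le C$ and $\int|K'|\le C/b$. On its support, the Gaussian increment $\Delta_y=\theta(x-y)-\theta(x)$ is $O(\epsilon)$. Using $|e^{i\Delta}-1-i\Delta|\le\Delta^2/2$, we obtain

$$
e^{-i\theta(x)}K*e^{i\theta}=1+i\!\int\! K\Delta_y\,dy+O(\epsilon^2),\qquad
e^{-i\theta(x)}K'*e^{i\theta}=i\!\int\! K'\Delta_y\,dy+O(\epsilon^2/b).
$$

These orders hold for moments of every finite order.

Define $\zeta=\int f'\Delta_y\,dy=f*\theta'$, which is Gaussian and $O(\epsilon/b)$. The expansions give $\mathcal N=1+O(\epsilon^2)$ and

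$$
j=\zeta+O(\epsilon^2/b),\qquad \rho=2\lambda\zeta+O(\epsilon^2),\qquad \partial_x\psi=O(\epsilon/b).
$$

Consequently, at the entrance,

$$
E\le\frac{C(1+\kappa)}{l_0b},\qquad u_\pm=(1\pm r)\zeta+\delta_\pm,\qquad \langle\delta_\pm^2\rangle\le Cc_0^2\epsilon^4 . \tag{20}
$$

Each $\delta_\pm(x)$ depends only on increments of $\theta$ in $[x,x+b]$, so its covariance vanishes beyond the distance $b$. For any real test function $a(x)$, it follows that

$$
{\rm Var}\int a\,\delta_\pm\,dx\le2b\langle\delta_\pm^2\rangle\|a\|^2\le\frac{C\kappa}{l_0}\|a\|^2 . \tag{21}
$$

The $\delta_\pm$ therefore contribute to $\Theta$ a constant, which does not affect $|\langle e^{i\Theta}\rangle|$, and a fluctuation of variance at most $C\kappa X/l_0\to0$.

The remaining part of $\Theta$ is Gaussian, with variance $(2/l_0)\|W*f*\mathbf 1_X\|^2$. The factor $f$ can be removed in the limit, because $\|W*(f*\mathbf 1_X-\mathbf 1_X)\|^2\le Cb$ and $b/l_0\to0$.

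Finally, Eq. (20) gives $El_0/c_0\to0$, so every term of $\mathcal R$ tends to zero. Result 1 completes the proof. ∎

At the entrance $W$ is a delta function and $F=X$, so the coherence length there is $l_0$. Any subsequent increase is due to the guide and not to the bandwidth of the coupler.

Result 2 does not follow from simply assuming that the field is acoustic. In the limit (17), the usual steepening time $b/\sqrt E$ and dispersion time $c_0b^3$ are both much shorter than the time $l_0/c_0$ over which the coherence changes.

## 4. Coherence Length of Atom Laser Beam

### 4.1 Uniform Waveguide

For the uniform guide of Ref. [8] the walker never reverses. Thus $p_\pm=\frac12\delta(x\mp\tau)$ with $\tau=c_0z/v$, and Eq. (19) gives

$$
F(X)=\frac{1+r^2}{2}X+\frac{1-r^2}{2}(X-2\tau)_+ .
$$

This function is strictly increasing. Solving $F=l_0$ gives the limiting coherence length,

$$
l_{\rm coh}(z)=l_0+(1-r^2)\min\left\{\frac{c_0z}{v},\ \frac{l_0}{1+r^2}\right\}. \tag{22}
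$$

It changes linearly with distance and then stays at $2l_0/(1+r^2)$. For $r\ll1$ it doubles, because the entrance phase splits into two sound waves, each carrying a quarter of its variance. For $r>1$, density noise dominates and the interactions reduce the coherence.

The plateau has the same form as the linearized quench result of Ref. [12], with $r^2$ in place of the ratio of coupling constants. Here it is established for the nonlinear equation.

For small $r$, Eq. (22) displays the three trends seen in Ref. [8]:

- The coherence length is constant far from the trap.
- It grows with the beam speed, through $l_0$.
- Before the plateau it grows with the outcoupling strength, through $c_0\propto\sqrt{n_2}$.

This comparison is only qualitative, since those simulations have $c_1l_\phi\approx5$.

### 4.2 Conical Flare and Maximum Gain

A flare removes the limit of a factor of two. Consider

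$$
c=c_0\left(1+\frac{3c_0s}{\tau_0}\right)^{-2/3},\qquad\text{equivalently}\qquad c=c_0\frac{\tau_0^2}{\sigma^2},\quad \sigma=\tau_0+\tau, \tag{23}
$$

where $\tau_0$ is a constant. With $Q$ omitted, Eq. (9) gives

$$
\partial_\tau^2j+\frac2\sigma\,\partial_\tau j=\partial_x^2j .
$$

This is Webster's equation for a conical acoustic horn [19]. The product $\sigma j$ obeys the free wave equation, with initial value $\tau_0j$ and initial derivative $j-\tau_0c_0\partial_x\rho$. D'Alembert's formula yields

$$
p_\pm=\frac{\tau_0}{2\sigma}\,\delta(x\mp\tau)+\frac{1}{4\sigma}\mathbf 1_{[-\tau,\tau]} .
$$

Insert this into Eq. (19), for $X\le2\tau$. The three types of term are:

- delta–delta: $(1+r^2)\tau_0^2X/2\sigma^2$;
- delta–uniform: $\tau_0X^2/2\sigma^2$;
- uniform–uniform: $(2\tau X^2-X^3/3)/4\sigma^2$.

Their sum is

$$
F(X)=\frac{1+r^2}{2}\,\frac{\tau_0^2}{\sigma^2}\,X+\frac{X^2}{2\sigma}-\frac{X^3}{12\sigma^2}, \tag{24}
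$$

which increases strictly on this interval. For example, take $r\ll1$ and $\tau=\tau_0=5l_0$, so that $g_{22}$ falls by a factor of 16. Solving $F=l_0$ then gives $l_{\rm coh}\approx3.5\,l_0$.

**Result 3.** *In the limit (17), every non-increasing profile satisfies*

$$
l_{\rm coh}^2\le l_0\,(l_{\rm coh}+2\tau). \tag{25}
$$

*For the conical flare, $l_{\rm coh}/\sqrt{2\tau l_0}\to1$ as $\tau/l_0\to\infty$ at fixed $\tau_0/l_0$ and $r$. The gain is therefore unbounded, and Eq. (25) is asymptotically sharp.*

*Proof.* The function $W*\mathbf 1_X$ has integral $X$ and is supported in an interval of length $X+2\tau$. The Cauchy–Schwarz inequality gives $F(X)\ge X^2/(X+2\tau)$, which implies Eq. (25).

For the cone, put $X=y\sqrt{2\tau l_0}$ in Eq. (24). The first and third terms vanish in the stated limit, and $F/l_0\to y^2$. ∎

The correlation function thus changes from an exponential to a much wider Gaussian. Since $\tau\le c_0s$, Eq. (25) also shows that a gain $G=l_{\rm coh}/l_0$ requires

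$$
s\ge\frac{G(G-1)\,l_0}{2c_0}. \tag{26}
$$

### 4.3 Exponential Flare and Arbitrary Sources

We finally give a bound that involves no limit and assumes neither Gaussian statistics nor a particular source. Suppose the entrance noise satisfies

$$
{\rm Var}\int a\,u_\pm(x,0)\,dx\le\frac{2}{l_*}\|a\|^2 \tag{27}
$$

for all real test functions $a$. This says that the noise spectra are bounded by that of a phase-diffusing beam of coherence length $l_*$.

**Result 4.** *Let $G\ge1$. Let $c$ decrease exponentially from $c_0$ to $c_0/9G$ during the time of flight*

$$
s=\frac94\,G^2\ln^2(9G)\,\frac{l_*}{c_0}. \tag{28}
$$

*If $c_0l_*\ge100$ and $sE\le10^{-3}$, the beam at the exit has*

$$
l_{\rm coh}\ge G\,l_*,\qquad \langle\rho^2\rangle<2\times10^{-4},
$$

*and its mean flux is unchanged.*

*Proof.* Take a walker that starts to the right, and write $2p_+=q\,\delta(x-\tau)+U_++U_-$. Here $U_\pm$ are the densities of right- and left-moving walkers that have reversed at least once.

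For $|x|<\tau$, these densities obey Eq. (10) without $Q$. The unreversed walkers emit left-movers at rate $\alpha q$ and relative speed $2c$. The boundary values are therefore $U_-(\tau)=\alpha q/2c$ and $U_+(-\tau)=0$. Differentiating over the growing interval gives

$$
\frac{d}{ds}\int_{-\tau}^{\tau}(U_+^2+U_-^2)\,dx=2c\,U_-(\tau)^2-2\alpha\int_{-\tau}^{\tau}(U_+-U_-)^2dx\le\frac{\alpha^2q^2}{2c}=\frac{\alpha^2}{2c_0}.
$$

For an exponential flare, $\alpha=\ln(c_0/c)/2s$ is constant, so

$$
\|U_++U_-\|^2\le\frac1{c_0}\int_0^s\alpha^2ds'=\frac{\ln^2(c_0/c)}{4c_0s}.
$$

The same estimate holds for $p_-$ by reflection. Equations (11) and (27) now give

$$
\left(\tfrac12{\rm Var}\,\Theta\right)^{1/2}\le\frac{\|p_+*\mathbf 1_X\|+\|p_-*\mathbf 1_X\|}{\sqrt{l_*}}\le q\sqrt{\frac X{l_*}}+\frac{X\ln(c_0/c)}{2\sqrt{c_0s\,l_*}} . \tag{29}
$$

For $X\le Gl_*$, each term on the right is at most $1/3$. Hence

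$$
|\langle e^{i\Theta}\rangle|\ge1-\tfrac12{\rm Var}\,\Theta\ge\tfrac59 .
$$

It remains to bound $\mathcal R$. The first two terms of Eq. (12) sum to less than $0.163$. By Eq. (28),

$$
\frac{3XE}{2c}\le\frac{6sE}{\ln^2(9G)}<0.002,\qquad \frac{2E}{c^2}=\frac{72\,sE}{c_0l_*\ln^2(9G)}<1.5\times10^{-4}.
$$

Thus $\sqrt{2E}/c<0.013$ and $\mathcal R<0.18$. It follows that $|g^{(1)}|>5/9-0.18>1/e$ for every $X\le Gl_*$.

The bound on $\langle\rho^2\rangle$ follows from Eq. (8). Equation (4) conserves $\langle|\psi|^2\rangle$, and hence the flux. ∎

For the entrance field (5), Eqs. (20) and (21) show that $l_*$ can be taken as a fixed multiple of $l_0$ whenever $\kappa\le1$. Comparing Eqs. (26) and (28), the exponential flare is then the shortest possible up to a factor of order $\ln^2G$.

Choosing $\kappa=1$ gives $E\le Cc_0/(l_0\Lambda^{1/3})$. Result 4 then guarantees a gain of order $\Lambda^{1/6}/\ln\Lambda$ for large $\Lambda$. If the beam passes from the flare into a region without interactions, it keeps this coherence, because free propagation conserves $g^{(1)}$.

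## 5. Conclusions

We have obtained the correlation function of an interacting guided atom laser, with an error bound valid for any stationary source. For a quasi-condensate source, Eq. (22) gives an analytic counterpart to the plateau found numerically in Ref. [8]. A flared guide raises the coherence length beyond this plateau, up to the asymptotically sharp limit $\sqrt{2\tau l_0}$. The coherence of the source is therefore not an upper limit for the beam, even without feedback or loss of flux.

The flare works by converting phase noise into density noise, which remains small under the conditions of Result 4. It does not alter the frequency noise at zero frequency: $F(X)=X-{\rm const}$ for $X\ge2\tau$. In a long flare, however, $g^{(1)}$ is already negligible at such separations.

The proofs concern Eq. (4). The fast-beam limit, the single transverse mode and the source model of Eq. (5) are physical approximations. The field is classical, as in Refs. [8,9]. Shot noise would add about $g_{22}(0)$ to the noise level $2/l_*$ in Eq. (27), so neglecting it requires $g_{22}(0)\,l_*\ll1$.

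The error bound uses only the energy inequality (8), and its constants are conservative. It certifies large gains only for very large $\Lambda$, and we do not claim that the exponent $1/6$ is optimal. The accuracy of Eqs. (22) and (24) at moderate $\Lambda$, and the behaviour for $sE\gg1$, remain open.
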